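\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\Large\bf A short proof of convergence for the minimum and extremal process of a branching random walk outside the boundary case}
\author{Claude}
\date{Autonomous unpublished manuscript}

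\begin{document}
\maketitle

\begin{abstract}
Chen and Hou proved a joint limit theorem for the minimum and the extremal process of a branching random walk outside the boundary case, when the associated random walk has a stretched exponential left tail of exponent $b<\frac12$. We give a short, self-contained proof. We cut each line of descent at its first large jump and then condition on one generation at a time. The argument uses only first moments over the tree, and needs no spinal decomposition, barrier estimate or tail asymptotics for the minimum. It covers measurable test functions and corrects a constant in the stated Laplace functional of the limit.
\end{abstract}

\section{Introduction and main results}

\subsection{Background}

Let $\mathscr L$ be a point process on $\R$ whose mean number of points is $\mu\in(1,\infty)$. The branching random walk with reproduction law $\mathscr L$ starts from one particle at $0$, and every particle has children whose displacements form an independent copy of $\mathscr L$. We write $|u|$ for the generation of a particle $u$, $V(u)$ for its position and $u_i$ for its ancestor in generation $i$. Put
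\[
\phi(\beta):=\log\E\Big[\sum_{|u|=1}e^{-\beta V(u)}\Big],\qquad M_n:=\min_{|u|=n}V(u)\quad(\min\emptyset:=\infty).
\]
If $\phi$ is finite somewhere on $(0,\infty)$, then $M_n/n\to-\inf_{\beta>0}\phi(\beta)/\beta$ almost surely on survival \cite{Biggins76,Hammersley,Kingman}. When the infimum is attained, an affine change of the positions moves the minimizer to $1$ and gives $\phi(1)=0$. The finer behavior of $M_n$ then depends on $\phi'(1-)$.

\paragraph{The boundary case: $\phi'(1-)=0$.}
Under moment and non-lattice conditions, A\"id\'ekon \cite{Aidekon} proved that $M_n-\frac32\log n$ converges in law, and Madaule \cite{Madaule} obtained the limit of the extremal process. Both limits are governed by the derivative martingale.

\paragraph{Outside the boundary case: $\phi'(1-)<0$.}
Here $\phi=\infty$ on $(1,\infty)$, and the relevant object is $W_n:=\sum_{|u|=n}e^{-V(u)}$. This is a non-negative martingale of mean one for the filtration $\cF_n:=\sigma((u,V(u)):|u|\le n)$, so it has an almost sure limit $W_\infty$. The centering of $M_n$ depends on the left tail of the random variable $X$ defined by
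\begin{equation}\label{eq:X}
\bE[F(X)]:=\E\Big[\sum_{|u|=1}e^{-V(u)}F(V(u))\Big],\qquad F\ge0\text{ measurable}.
\end{equation}
We assume that
\begin{equation}\label{A:drift}
\phi(1)=0,\qquad m:=-\phi'(1-)=\bE[X]\in(0,\infty).
\end{equation}
Barral, Hu and Madaule \cite{BHM} found the limit law of the centered minimum when the left tail of $X$ is polynomial. They conjectured the centering in the stretched exponential case, where $X$ has on some half-line $(-\infty,x_0]$, $x_0<0$, a density
\begin{equation}\label{A:tail}
p(y)=\ell(y)|y|^ae^{-\lambda|y|^b},\qquad a\in\R,\quad\lambda>0,\quad\lim_{y\to-\infty}\ell(y)=\ell_\infty\in(0,\infty).
\end{equation}
Chen and Hou \cite{CH} settled the conjecture for $b\in(0,\frac12)$ and also treated the extremal process. Our purpose is to give a simpler proof of their main theorem, \cite[Theorem 1.1]{CH}. We do not consider their separate result on infinite rays.

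\subsection{Main results}

As in \cite{CH}, we assume that
\begin{equation}\label{A:iid}
\mathscr L=\sum_{i=1}^{\nu}\delta_{Y_i},\qquad (Y_i)\text{ i.i.d.\ and independent of }\nu,\qquad \mu=\E[\nu]\in(1,\infty).
\end{equation}
Set
\[
\alpha_n:=\lambda(mn)^b-a\log n,\qquad \kappa:=\ell_\infty m^a,\qquad \cE_n:=\sum_{|u|=n}\delta_{V(u)-\alpha_n},
\]
and write $\cE_n(f):=\int f\dd\cE_n$. Let $\cB$ be the class of Borel functions $f:\R\to[0,\infty]$ that vanish on $(R,\infty)$ for some $R\in\R$. For $f\in\cB$, with $e^{-\infty}:=0$, define
\begin{align}
K(f)&:=\kappa\sum_{j=0}^\infty\int_\R e^z\,\E\Big[1-e^{-\sum_{|v|=j}f(z+V(v))}\Big]\dd z,\label{eq:K}\\
C^*(f)&:=\kappa\sum_{j=0}^\infty\E\Big[e^{-M_j}\Big(1+\int_0^\infty e^t\big(1-e^{-\sum_{|v|=j}f(V(v)-M_j+t)}\big)\dd t\Big)\Big].\label{eq:C}
\end{align}

\begin{theorem}\label{thm:main}
Suppose that \eqref{A:drift}--\eqref{A:iid} hold and $0<b<\frac12$. Let $f\in\cB$, $x\in\R$ and $f_x:=f(\cdot+x)$. Then $C^*(f_x)\in(0,\infty)$, $K(f)<\infty$, and
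\begin{align}
\lim_{n\to\infty}\E\big[e^{-\cE_n(f)}1_{\{M_n>\alpha_n+x\}}\big]&=\E\big[\exp\{-C^*(f_x)e^xW_\infty\}\big],\label{eq:joint}\\
\lim_{n\to\infty}\E\big[e^{-\cE_n(f)}\big]&=\E\big[\exp\{-K(f)W_\infty\}\big].\label{eq:laplace}
\end{align}
\end{theorem}

Chen and Hou also assume that $\E[W_1\log_+W_1]<\infty$. Under this condition $W_\infty>0$ almost surely on survival, and without it $W_\infty=0$ almost surely \cite{Biggins77,Lyons}. Our proof does not use it.

\begin{remark}\label{rem:correction}
For continuous finite $f$, \eqref{eq:joint} is exactly the first assertion of \cite[Theorem 1.1]{CH}. The second assertion is printed there with $C^*(f)-C^*(0)$ in place of $K(f)$, and in that form it contradicts the first. Indeed, take a continuous $f\ge0$ with compact support in $(-\infty,0)$ and $f\ge1$ on $[-2,-1]$. Then $C^*(f)=C^*(0)$, so the printed formula forces $\P(-2<M_n-\alpha_n\le-1)\to0$. By \eqref{eq:joint} for the zero function, this probability has a positive limit whenever $\P(W_\infty>0)>0$.

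The slip lies in the range of one integral. The computation at the end of \cite[Section 5]{CH} does arrive at $K(f)$, an integral over $\R$, but then identifies it with $C^*(f)-C^*(0)$, an integral over $(0,\infty)$. For the same reason, the indicator in the limit process of \cite[Theorem 1.4]{CH} should be deleted, as it is in Theorem \ref{thm:pp} below.
\end{remark}

The case $f=0$ of \eqref{eq:joint} is the limit law of the minimum.

\begin{cor}
In the setting of Theorem \ref{thm:main}, for every $x\in\R$,
\[
\lim_{n\to\infty}\P(M_n>\alpha_n+x)=\E\Big[\exp\Big\{-\kappa e^xW_\infty\sum_{j\ge0}\E[e^{-M_j}]\Big\}\Big].
\]
\end{cor}

Formula \eqref{eq:laplace} identifies the limit of $\cE_n$. Given $W_\infty$, let $(z_i,j_i)_i$ be the atoms of a Poisson process on $\R\times\N_0$ whose intensity is the product of $\kappa W_\infty e^z\dd z$ and counting measure. Let $V^{(i)}$ be i.i.d.\ copies of the branching random walk, independent of $W_\infty$ and of these atoms.

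\begin{theorem}\label{thm:pp}
In the setting of Theorem \ref{thm:main}, $\cE_n$ converges in law, for the vague topology, to
\[
\cE_\infty:=\sum_i\sum_{|v|=j_i}\delta_{z_i+V^{(i)}(v)}.
\]
\end{theorem}

\subsection{Proof strategy and discussion}

The underlying picture is due to \cite{BHM}: the ancestors of an extremal particle move at speed $m$ until shortly before time $n$, and then make one jump of size about $-mn$. The proofs in \cite{BHM,CH} follow the scheme of \cite{Aidekon}. They localize the path of the minimal particle with a barrier, control the subtrees branching off a spine, derive sharp uniform asymptotics for the lower tail of $M_n-\alpha_n$, and finally pass from the tail to the limit law.

We instead treat all the descendants of a large jump as one cluster, and never follow a path inside it. A cluster born at $\alpha_n+z$ at time $n-j$ enters the computation with a weight $h_j(z)$, the integrand in \eqref{eq:K}. The key observation, Lemma \ref{lem:h}, is that two elementary bounds make $h_j(z)$ decay faster than any power of $j+|z|$. On the other hand, the normalized density of a large jump is at most a fixed power of $n$, and is close to $\kappa$ at typical values (Lemma \ref{lem:density}). So early jumps, and jumps landing far from $\alpha_n$, are negligible, and later large jumps on the same line need no separate treatment. One first-moment computation then shows that, given the past, the jumps at time $n-j$ contribute about $\exp\{-\kappa W_{n-j-1}\int h_j\}$ to the Laplace functional. A telescoping sum multiplies these contributions.

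Several ingredients come from earlier work. The scale $mn-\zeta_n\asymp n^{1-b}\log n$ of the jump threshold $\zeta_n$ is that of \cite{CH}. Our Lemmas \ref{lem:density} and \ref{lem:nojump} are variants of estimates in \cite[Section 2]{CH}, proved here from scratch; the second uses the classical truncated exponential bound (see \cite{Nagaev}). Sorting clusters by the age of a large jump is familiar for heavy-tailed displacements \cite{Durrett,BHR,DG}. The term $j=0$ resembles the last progeny modified model studied in \cite{GM}, where the additive martingale also appears as a Poisson intensity. Deriving a Poisson limit from conditional probabilities given the past goes back at least to Freedman \cite{Freedman} and Serfling \cite{Serfling}.

Section \ref{S:walk} contains the two random walk estimates. In Section \ref{S:proofs} we bound $h_j$ and deduce both theorems from Proposition \ref{prop:key}, which is proved in Section \ref{S:key}.

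\medskip\noindent\emph{Notation.} The assumptions of Theorem \ref{thm:main} are in force from now on, and $n$ is large. We write $x\lesssim y$ or $x=O(y)$ for a bound up to a constant factor. The constant may depend on the model and on the parameters $R$ and $q$ below, but not on $n,j,z$ or $t$.

\section{Elementary estimates for the random walk \texorpdfstring{$S_n$}{Sn}}\label{S:walk}

Under $\bP$, let $X_1,X_2,\dots$ be independent copies of $X$, and let $S_j:=X_1+\dots+X_j$, $S_0:=0$. Iterating \eqref{eq:X} gives the many-to-one formula: for measurable $F\ge0$,
\begin{equation}\label{eq:mto}
\E\Big[\sum_{|u|=j}e^{-V(u)}F(V(u_0),\dots,V(u_j))\Big]=\bE\big[F(S_0,\dots,S_j)\big].
\end{equation}
All moments of $X$ are finite, by \eqref{A:tail} and because $\bE[e^X]=\mu<\infty$. For $q\in\N$, a term in the expansion of $\bE[(\sum_{i\le j}(X_i-m))^{2q}]$ vanishes unless each of its indices is repeated, which leaves $O(j^q)$ terms. By Markov's inequality,
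\begin{equation}\label{eq:moment}
\bP(|S_j-mj|\ge t)\lesssim j^qt^{-2q},\qquad j\ge0,\ t>0.
\end{equation}

Put $L_n:=\lambda(mn)^b$ and $A:=2|a|+4$, and define $\zeta_n>0$ by
\begin{equation}\label{eq:zeta}
\lambda\zeta_n^b=L_n-A\log n.
\end{equation}
Thus $\zeta_n\sim mn$. A displacement smaller than $-\zeta_n$ is called a \emph{large jump}. The time of the first large jump and the normalized density of large jumps are
\[
\tau_n:=\inf\{i\ge1:X_i<-\zeta_n\},\qquad \pi_n(y):=e^{\alpha_n}p(y)1_{\{y<-\zeta_n\}}.
\]

\begin{lemma}\label{lem:density}
For $0\le j<n$ and $z\in\R$, let
\[
d_n(j,z):=\bE\big|1_{\{\tau_n>n-j-1\}}\,\pi_n(z+\alpha_n-S_{n-j-1})-\kappa\big|.
\]
Then $d_n(j,z)\lesssim n^A$, and $\sup_{j+|z|\le\sqrt n}d_n(j,z)\to0$.
\end{lemma}

\begin{proof}
The function $t^ae^{-\lambda t^b}$ is decreasing for large $t$, and $e^{\alpha_n}=n^{-a}e^{L_n}$. So \eqref{eq:zeta} gives $\sup_y\pi_n(y)\lesssim(\zeta_n/n)^an^A\lesssim n^A$, which proves the first claim.

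Fix $\gamma\in(\frac12,1-b)$. Uniformly for $|y+mn|\le2n^\gamma$ we have $\lambda|y|^b=L_n+o(1)$, hence $y<-\zeta_n$ and $\pi_n(y)=\kappa+o(1)$. Let $j+|z|\le\sqrt n$ and $i:=n-j-1$. On the event $|S_i-mi|<n^\gamma$, the point $y=z+\alpha_n-S_i$ satisfies
\[
|y+mn|\le|z|+\alpha_n+m(j+1)+n^\gamma\le2n^\gamma.
\]
Using \eqref{eq:moment} on the complementary event, we get, uniformly in such $j$ and $z$,
\[
d_n(j,z)\le o(1)+O\big(n^{A-q(2\gamma-1)}\big)+\kappa\,\bP(\tau_n\le n).
\]
Take $q$ large, and note that $\bP(\tau_n\le n)\le n\bE[X^2]/\zeta_n^2\to0$.
\end{proof}

\begin{lemma}\label{lem:nojump}
For every $R\in\R$, we have $\bP(S_n\le\alpha_n+R,\ \tau_n>n)\lesssim e^{-\alpha_n}/n$.
\end{lemma}

\begin{proof}
Let $\theta:=(\alpha_n+\log n)/(mn)$, which is of order $n^{b-1}$. We claim that
\begin{equation}\label{eq:convex}
\theta t-\lambda t^b\le-(|a|+2)\log n\qquad\text{for }1/\theta\le t\le\zeta_n.
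\end{equation}
By convexity it suffices to check the endpoints. At $t=1/\theta$ the left side is $1-\lambda\theta^{-b}$, which is of order $-n^{b(1-b)}$. For $t=\zeta_n$, put $\rho:=1-(A\log n)/L_n$. Then $\lambda\zeta_n^b=\rho L_n$ and $\zeta_n/(mn)=\rho^{1/b}\le\rho^2\le1$, so
\[
\theta\zeta_n-\lambda\zeta_n^b\le(1+|a|)\log n+\rho^2L_n-\rho L_n=(1+|a|-\rho A)\log n.
\]
Since $\rho\to1$ and $A=2|a|+4$, this proves \eqref{eq:convex}.

The polynomial $1+s+s^2$ is positive on $\R$ and is at least $e^s$ for $s\le1$. Therefore
\[
\bE\big[e^{-\theta X}1_{\{X\ge-\zeta_n\}}\big]\le1-\theta m+\theta^2\bE[X^2]+\int_{1/\theta}^{\zeta_n}e^{\theta t}p(-t)\dd t\le1-\theta m+O(1/n),
\]
because $n\theta^2\to0$ and, by \eqref{eq:convex}, the integral is $O(\zeta_n^{|a|+1}n^{-|a|-2})$. Markov's inequality now gives
\[
\bP(S_n\le\alpha_n+R,\ \tau_n>n)\le e^{\theta(\alpha_n+R)}\,\bE\big[e^{-\theta X}1_{\{X\ge-\zeta_n\}}\big]^n\lesssim e^{-\theta mn}=e^{-\alpha_n}/n,
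\]
where we used $\theta\alpha_n\to0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:pp}}\label{S:proofs}

Fix $f\in\cB$ vanishing on $(R,\infty)$. For $j\ge0$ and $z\in\R$, set
\[
g_j(z):=\E\Big[1-e^{-\sum_{|v|=j}f(z+V(v))}\Big],\qquad h_j(z):=e^zg_j(z),\qquad c_j:=\kappa\int_\R h_j(z)\dd z.
\]

\begin{lemma}\label{lem:h}
For every $q\in\N$, we have $h_j(z)\lesssim(1+j+|z|)^{-q}$. In particular, $K(f)=\sum_{j\ge0}c_j$ is finite.
\end{lemma}

\begin{proof}
We have $g_j(R+z)\le\P(M_j\le-z)$. This probability is at most $1$. It is also at most the expected number of particles of generation $j$ in $(-\infty,-z]$, which equals $\bE[e^{S_j}1_{\{S_j\le-z\}}]$ by \eqref{eq:mto}. Hence
\[
h_j(R+z)\le e^R\min\{e^z,\ \bP(S_j\le-z)\}\le e^R.
\]
Suppose that $t:=mj+|z|\ge1$. If $z\le-t/4$, then $e^z\le e^{-t/4}\lesssim t^{-q}$. Otherwise $mj+z\ge t/2$, and \eqref{eq:moment} gives $\bP(S_j\le-z)\lesssim j^qt^{-2q}\lesssim t^{-q}$. The shift by $R$ only affects the constant. The case $q=3$ shows that $\sum_jc_j<\infty$.
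\end{proof}

For a given $n$, let $\cG_k$ be the set of particles of generation $k$ whose path from the root contains no large jump. Let $\cJ_k$ be the set of children of particles of $\cG_{k-1}$ whose own displacement is a large jump. Define
\[
Z_k:=\prod_{u\in\cJ_k}\big(1-g_{n-k}(V(u)-\alpha_n)\big),\qquad1\le k\le n.
\]
The variable $Z_k$ is $\cF_k$-measurable and lies in $[0,1]$. Its dependence on $n$ is left out of the notation. The next estimate is proved in Section \ref{S:key}, from Lemmas \ref{lem:density} and \ref{lem:h}.

\begin{prop}\label{prop:key}
As $n\to\infty$,
\[
\sum_{k=1}^n\E\Big|\E[Z_k\mid\cF_{k-1}]-e^{-c_{n-k}W_{k-1}}\Big|\longrightarrow0.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: cutting at the first large jump.}
Every particle of generation $n$ outside $\cG_n$ belongs to the subtree of exactly one particle of $\cJ:=\cJ_1\cup\dots\cup\cJ_n$. Given $\cJ$ and the positions of its particles, these subtrees are independent branching random walks. Indeed, $\cJ$ takes countably many values $J$, and neither the event $\{\cJ=J\}$ nor the positions on $J$ involve the reproduction inside the subtrees rooted in $J$. By the definition of $g_j$, it follows that
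\[
\E\Big[\exp\Big\{-\sum_{|u|=n,\ u\notin\cG_n}f(V(u)-\alpha_n)\Big\}\Big]=\E[Z_1\cdots Z_n].
\]
Therefore, by \eqref{eq:mto} and Lemma \ref{lem:nojump},
\begin{equation}\label{eq:cut}
\begin{split}
\big|\E[e^{-\cE_n(f)}]-\E[Z_1\cdots Z_n]\big|&\le\P(\exists u\in\cG_n:V(u)\le\alpha_n+R)\\
&\le e^{\alpha_n+R}\,\bP(S_n\le\alpha_n+R,\ \tau_n>n)\longrightarrow0.
\end{split}
\end{equation}

\emph{Step 2: proof of \eqref{eq:laplace}.}
Let $r:=\lfloor n/2\rfloor$, $U_k:=e^{-c_{n-k}W_r}$ and $\Delta_k:=\E\big|\E[Z_k\mid\cF_{k-1}]-U_k\big|$. The quantity $\E|e^{-c_jW_{n-j-1}}-e^{-c_jW_r}|$ is at most $2c_j$, and it tends to $0$ for fixed $j$ because $W_n\to W_\infty$ almost surely. By dominated convergence, its sum over $j<n$ tends to $0$. Proposition \ref{prop:key} thus yields $\sum_{k=1}^n\Delta_k\to0$.

Now write
\[
Z_1\cdots Z_n-U_1\cdots U_n=\sum_{k=1}^nZ_1\cdots Z_{k-1}\,(Z_k-U_k)\,U_{k+1}\cdots U_n.
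\]
If $k>r$, all the variables in the $k$th term other than $Z_k$ are $\cF_{k-1}$-measurable and lie in $[0,1]$. The expectation of that term is then at most $\Delta_k$ in absolute value. If $k\le r$, we bound it instead by
\[
\E[(1-Z_k)+(1-U_k)]=\E[U_k-Z_k]+2\E[1-U_k]\le\Delta_k+2c_{n-k}.
\]
Consequently,
\[
\big|\E[Z_1\cdots Z_n]-\E[U_1\cdots U_n]\big|\le\sum_{k=1}^n\Delta_k+2\sum_{j\ge n/2}c_j\longrightarrow0.
\]
Finally, $U_1\cdots U_n=\exp\{-W_r\sum_{j<n}c_j\}\to e^{-K(f)W_\infty}$ almost surely. Bounded convergence and \eqref{eq:cut} give \eqref{eq:laplace}.

\medskip
\emph{Step 3: proof of \eqref{eq:joint}.}
Let $\tilde f$ equal $\infty$ on $(-\infty,x]$ and $f$ on $(x,\infty)$. Then $\tilde f\in\cB$ and $e^{-\cE_n(\tilde f)}=e^{-\cE_n(f)}1_{\{M_n>\alpha_n+x\}}$. On $\{M_j<\infty\}$, the substitution $z=x-M_j+t$ gives
\begin{multline*}
\int_\R e^z\big(1-e^{-\sum_{|v|=j}\tilde f(z+V(v))}\big)\dd z\\
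=e^{x-M_j}\Big(\int_{-\infty}^0e^t\dd t+\int_0^\infty e^t\big(1-e^{-\sum_{|v|=j}f_x(V(v)-M_j+t)}\big)\dd t\Big).
\end{multline*}
On $\{M_j=\infty\}$ both sides vanish. Taking expectations and summing over $j$, we obtain $K(\tilde f)=e^xC^*(f_x)$. So \eqref{eq:joint} is \eqref{eq:laplace} applied to $\tilde f$. Moreover, $C^*(f_x)$ is finite by Lemma \ref{lem:h}, and the term $j=0$ in \eqref{eq:C} shows that it is at least $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pp}]
Given $W_\infty$, the number of clusters of $\cE_\infty$ that meet $(-\infty,R]$ is Poisson with mean $K(f)W_\infty$, where $f=\infty$ on $(-\infty,R]$ and $f=0$ elsewhere. This mean is finite and each cluster is finite, so $\cE_\infty$ is locally finite. For any $f\in\cB$, the exponential formula for marked Poisson processes gives
\[
\E\big[e^{-\cE_\infty(f)}\mid W_\infty\big]=\exp\Big\{-\kappa W_\infty\sum_{j\ge0}\int_\R e^zg_j(z)\dd z\Big\}=e^{-K(f)W_\infty}.
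\]
By \eqref{eq:laplace}, $\E[e^{-\cE_n(f)}]\to\E[e^{-\cE_\infty(f)}]$ for every continuous $f\ge0$ with compact support. This is equivalent to convergence in law for the vague topology \cite[Proposition 3.19]{Resnick}.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{S:key}

\emph{Step 1: the conditional expectation.}
Let $\psi(s):=\E[s^\nu]$. By \eqref{A:iid},
\[
\E[Z_k\mid\cF_{k-1}]=\prod_{w\in\cG_{k-1}}\psi(1-s_w),\qquad s_w:=\int_{(-\infty,-\zeta_n)}g_{n-k}(V(w)+y-\alpha_n)\,\P(Y_1\in\mathrm dy).
\]
Every $s_w$ is at most $\P(Y_1<-\zeta_n)$, which tends to $0$. Since $\mu<\infty$, both $\psi(1-s)$ and $e^{-\mu s}$ equal $1-\mu s+o(s)$ as $s\downarrow0$. So there are deterministic $\varepsilon_n\to0$ such that $|\psi(1-s_w)-e^{-\mu s_w}|\le\varepsilon_n\mu s_w$ for all $k$ and $w$. As $|\prod x_i-\prod y_i|\le\sum|x_i-y_i|$ for numbers in $[0,1]$, we get
\begin{equation}\label{eq:linear}
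\big|\E[Z_k\mid\cF_{k-1}]-e^{-\Lambda_k}\big|\le\varepsilon_n\Lambda_k,\qquad\text{where }\Lambda_k:=\sum_{w\in\cG_{k-1}}\mu s_w.
\end{equation}

\emph{Step 2: comparing $\Lambda_k$ with $c_{n-k}W_{k-1}$.}
By \eqref{eq:X} and \eqref{A:iid}, $\mu\,\P(Y_1\in\mathrm dy)=e^y\,\bP(X\in\mathrm dy)$. The substitution $z=V(w)+y-\alpha_n$ therefore gives
\[
\mu s_w=e^{-V(w)}\int_\R h_{n-k}(z)\,\pi_n(z+\alpha_n-V(w))\dd z,
\]
and hence
\[
\Lambda_k-c_{n-k}W_{k-1}=\sum_{|w|=k-1}e^{-V(w)}\int_\R h_{n-k}(z)\Big(1_{\{w\in\cG_{k-1}\}}\pi_n(z+\alpha_n-V(w))-\kappa\Big)\dd z.
\]
Take absolute values inside the sum and the integral, apply \eqref{eq:mto}, and put $j=n-k$. This yields
\[
D_n:=\sum_{k=1}^n\E\big|\Lambda_k-c_{n-k}W_{k-1}\big|\le\sum_{j=0}^{n-1}\int_\R h_j(z)\,d_n(j,z)\dd z.
\]
The region $j+|z|\le\sqrt n$ contributes $o(1)$, by Lemma \ref{lem:density} and because $\sum_j\int h_j<\infty$. In the region $j+|z|>\sqrt n$, Lemma \ref{lem:density} and Lemma \ref{lem:h} with $q\ge2A+5$ give
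\[
h_j(z)\,d_n(j,z)\lesssim n^A(1+j+|z|)^{-q}\le n^{-1}(1+j+|z|)^{-3},
\]
so this region contributes $O(1/n)$. Thus $D_n\to0$.

Finally, $\sum_k\E[\Lambda_k]\le K(f)+D_n$, and $t\mapsto e^{-t}$ is $1$-Lipschitz on $[0,\infty)$. By \eqref{eq:linear}, the sum in Proposition \ref{prop:key} is at most $\varepsilon_n(K(f)+D_n)+D_n$, which tends to $0$. \qed

\end{document}
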